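\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Car}{\mathsf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
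\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[$F$-jumping numbers without finite generation]{Discreteness of $F$-jumping numbers without finite generation or resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14F18, 13A18}

\begin{abstract}
We prove that the $F$-jumping numbers of an ideal on a normal variety have no limit points under a condition on discrepancies. Away from finitely many points, the locus where the anticanonical algebra is not finitely generated should have positive log canonical threshold for some local boundary, possibly on a finite cover. This extends a theorem of Graf and Schwede, in which that locus is finite. The result holds in every dimension and every positive characteristic, and it fails if the threshold is allowed to be zero. Resolution of singularities is replaced by a theorem on logarithmic differential forms.
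\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p>0$, test ideals take over much of the work that multiplier ideals do in characteristic zero. Let $X$ be a normal variety over an $F$-finite field, $\Delta\ge0$ a $\Q$-divisor and $\fa$ a nonzero ideal sheaf. The test ideal $\tau(X,\Delta,\fa^t)$ shrinks as $t$ grows. A number $t>0$ is an \emph{$F$-jumping number} if $\tau(X,\Delta,\fa^t)\ne\tau(X,\Delta,\fa^s)$ for all $s<t$.

When $K_X+\Delta$ is $\Q$-Cartier, these numbers are rational and have no limit points \cite{BMS,BSTZ,ST}. By \cite{CEMS}, the same is true when the algebra
\[ \mathscr R(X,D):=\bigoplus_{n\ge0}\O_X(\lfloor nD\rfloor) \]
is finitely generated for $D=-(K_X+\Delta)$. Graf and Schwede \cite[Theorem A]{GS} obtained discreteness when finite generation fails at only finitely many points. Recent examples show that the general case is less well behaved. Ajit \cite{Aji} found irrational $F$-jumping numbers, and Hacon and Urbinati \cite{HU} found a normal fourfold in characteristic zero on which jumping numbers of multiplier ideals accumulate.

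Finite generation is hard to verify. For klt singularities it amounts to an existence statement for flips, available in characteristic zero \cite{BCHM} and for threefolds in characteristic $p>5$ \cite{HX,Bir}. In this paper we replace it by an inequality on discrepancies. For a $\Q$-divisor $D$, let $Z(D)\subset X$ be the complement of the largest open set on which $\mathscr R(X,D)$ is locally finitely generated, with its reduced structure.

\begin{definition}\label{def.mild}
Put $Z=Z(D)$. We call $D$ \emph{mild} at $x\in X$ if either $x\notin Z$, or there are an open neighborhood $U$ of $x$, a finite surjective morphism $U'\to U$ from a normal variety, a $\Q$-divisor $B\ge0$ on $U'$ with $K_{U'}+B$ $\Q$-Cartier, and $\varepsilon>0$ such that
\[ \big(U',B,(\I_Z\cdot\O_{U'})^\varepsilon\big)\quad\text{is log canonical.} \]
\end{definition}

Log canonicity has its usual meaning, tested on prime divisors of normal birational models. No resolution is assumed to exist. The points at which $D$ is mild form an open set.

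\begin{thmA}[Discreteness, Theorem \ref{thm.main}]
Let $X$ be a normal variety over an $F$-finite field of characteristic $p>0$, let $\Delta\ge0$ be a $\Q$-divisor, and let $\fa\subset\O_X$ be a nonzero coherent ideal. If $-(K_X+\Delta)$ is mild at all but finitely many points of $V(\fa)$, then the $F$-jumping numbers of $(X,\Delta,\fa)$ have no limit points.
\end{thmA}

The theorem of Graf and Schwede is the case in which $Z$ is finite. Here the dimension of $Z$ is unrestricted. The boundary $B$ is unrelated to $\Delta$, and the cover may be wildly ramified or inseparable. The inequality $\varepsilon>0$ cannot be relaxed to $\varepsilon\ge0$, see Example \ref{ex.sharp}.

As in \cite{Urb,Gra,GS}, discreteness comes from a uniform global generation statement. We prove one that holds up to a fixed ideal, which is enough for test ideals.

\begin{thmB}[Global generation, Theorem \ref{thm.gg}]
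Let $D$ be a $\Q$-divisor on a normal projective variety $X$ over an $F$-finite field of characteristic $p>0$. There are an ample Cartier divisor $H$ and a nonzero ideal sheaf $\mathfrak q$ such that, for every $n\ge1$, the cokernel of
\[ H^0\big(X,\O_X(\lfloor nD\rfloor+nH)\big)\otimes\O_X\longrightarrow\O_X(\lfloor nD\rfloor+nH) \]
is annihilated by $\mathfrak q$ at every point where $D$ is mild.
\end{thmB}

The next result takes the place of a log resolution. A \emph{logarithmic form} on a function field is a form $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$, where $x_1,\dots,x_d$ is a $p$-basis.

\begin{thmC}[Logarithmic forms, Theorem \ref{thm.log}]
Let $T$ be a domain of finite type over an $F$-finite field of characteristic $p>0$. Let $\sigma$ be a rational $m$-canonical form having a pole of order at most $m$ along every divisor over $\Spec T$. Choose $0\ne c\in T$ such that $T_c$ is regular and $\sigma$ is regular on $\Spec T_c$. Then for every valuation ring $V\supset T$ of the fraction field of $T$, there is a logarithmic form $\omega$ with $c\sigma/\omega^m\in V$.
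\end{thmC}

Logarithmic forms are fixed by the Cartier operator. It follows that multiplying by one raises the degree of generators of a module by a bounded amount, however complicated the form is (Lemma \ref{lem.step}). Theorem C allows us to repeat this step indefinitely, carrying along one auxiliary ideal whose cost disappears in the limit. This iteration is modelled on the proofs of invariance of plurigenera by Siu and P\u aun \cite{Siu,Pau}. The degree estimate for the Cartier operator goes back to Anderson and Blickle \cite{And,Bli}. The log discrepancy of a real valuation that we use is a version of Temkin's K\"ahler seminorm \cite{Tem}; see \cite{Can} for another approach that avoids resolutions.

The following conditions guarantee mildness. In the first one, the klt condition is tested on all real valuations, using the log discrepancy $A_{X,B}$ of Section \ref{ss.val}.

\begin{proposition}[Criteria for mildness]\label{prop.crit}
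Let $D$ be a $\Q$-divisor on a normal variety $X$ and put $Z=Z(D)$. Then $D$ is mild at $x$ if, after shrinking $X$ around $x$, one of the following holds.
\begin{enumerate}
\item There is a pair $(X,B)$ with $A_{X,B}(v)>0$ for every nontrivial real valuation $v$ centered on $X$.
\item There is a log canonical pair $(X,B+G)$ with $B,G\ge0$, where $G$ is $\Q$-Cartier and its support contains $Z$.
\item $X$ is strongly $F$-regular.
\item There is a log canonical pair $(X,B)$ with no log canonical center contained in $Z$, and $(X,B,\I_Z)$ has a log resolution.
\item There is a klt pair $(X,B)$, and $\dim\O_{X,x}\le3$.
\end{enumerate}
In particular, if $\dim X\le4$ and $X$ is locally of klt type outside a finite set, then Theorem A applies to every $\Delta$ and every $\fa$.
\end{proposition}

\begin{remark}
We do not prove rationality of $F$-jumping numbers, or finite generation, at mild points. Also, condition (1) says exactly that all log canonical thresholds on $(X,B)$ are positive (Corollary \ref{cor.klt}). This is the usual klt condition when log resolutions exist. Without them, we do not know whether it is enough to test the strict inequality in (1) on divisorial valuations.
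\end{remark}

\section{Preliminaries}

\begin{convention}
We work over an $F$-finite field $k$ of characteristic $p>0$ and write $q=p^e$. Varieties are integral, separated, of finite type and of positive dimension, with function field $\K$. Fractional ideals are nonzero and finitely generated. For a $\Q$-divisor $G$ on a normal variety $\Spec R$, we put $R(G)=\{f\in\K^\times:\Div f+G\ge0\}\cup\{0\}$. In a \emph{pair} $(X,B)$, the $\Q$-divisor $B$ is effective and $K_X+B$ is $\Q$-Cartier.
\end{convention}

\subsection{The Cartier operator}

Define $d$ by
\[ p^d=[\K:\K^p]=[k:k^p]\,p^{\trdeg_k\K}, \]
and put $\omega_\K=\bigwedge^d\Omega_{\K/\mathbb F_p}$. An \emph{$m$-canonical form} is a nonzero element of $\omega_\K^{\otimes m}$, where $m\ge1$. For a $p$-basis $x=(x_1,\dots,x_d)$ of $\K$, write $dx=dx_1\wedge\dots\wedge dx_d$ and $\dlog x=dx/(x_1\cdots x_d)$. The Cartier operator $\Car\colon\omega_\K\to\omega_\K$ satisfies, for \emph{every} $p$-basis $x$,
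\[ \Car\Big(\sum_{0\le\beta_i<p}a_\beta^p\,x^\beta\,\dlog x\Big)=a_0\,\dlog x. \]

A regular local ring of a variety has a $p$-basis $z$ consisting of a regular system of parameters and of units lifting a $p$-basis of the residue field. The form $dz$ then generates the canonical module. (For imperfect $k$, we suppress the constant line $\det\Omega_{k/\mathbb F_p}$.) At the generic point of a prime divisor $E$ on a normal variety, we take $z_1$ to be the uniformizer and call $z$ \emph{adapted} to $E$.

Fix $0\ne\omega_0\in\omega_\K$ and put $K_Y=\Div_Y\omega_0$ on every normal model $Y$. The trace of Frobenius is then $\Tr(f)=\Car(f\omega_0)/\omega_0$. It is additive and satisfies $\Tr^e(g^qf)=g\Tr^e(f)$. Let $U=\Spec R$ be normal, $G$ a Weil divisor and $\Theta\ge0$ a reduced divisor. Using adapted $p$-bases one checks that
\begin{equation}\label{eq.poles}
\Tr^e\big(R(K_U+\Theta+qG)\big)\subset R(K_U+\Theta+G).
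\end{equation}
We call $\ell\in\K$ \emph{logarithmic} if $\ell\omega_0$ is a logarithmic form. In this case $\Tr(\ell)=\ell$.

\subsection{Valuations and log discrepancies}\label{ss.val}

All valuations are trivial on $k$. A real valuation is \emph{divisorial} if it is a positive multiple of $\ord_E$ for a prime divisor $E$ on a normal model. For a real valuation $v$ and an $m$-canonical form $\sigma$, set
\[ a_v(\sigma)=\sup_x\,v\big(\sigma/(\dlog x)^m\big)\in\mathbb R\cup\{\infty\}, \]
where $x$ runs over all $p$-bases. Then $a_v(f\sigma^j)=v(f)+ja_v(\sigma)$ for $f\in\K^\times$ and $j\ge1$.

If $z$ is adapted to $E$, then every $df/f$ is an $\O_{Y,E}$-linear combination of the $dz_i/z_i$. So for $v=\ord_E$ the supremum is attained at $z$, and
\[ a_{\ord_E}(\sigma)=\ord_E(\sigma)+m. \]
For a pair $(X,B)$, choose locally an $r$-canonical form $\sigma_0$ with divisor $-rB$, and put $A_{X,B}(v)=a_v(\sigma_0)/r$ for $v$ centered in the chart. On divisorial valuations this is the usual log discrepancy. Thus $(X,B,\fc^\varepsilon)$ is log canonical if and only if $A_{X,B}(w)\ge\varepsilon w(\fc)$ for all divisorial $w$ centered on $X$.

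We need two standard facts. First, the set of valuation rings $V$ of $\K$ containing a given subring is quasi-compact in the topology generated by the sets $\{V:g\in V\}$ \cite[VI,~\S17]{ZS}. Second, let $I$ be a fractional ideal of a normal Noetherian domain $R$. Its integral closure $\bar I=\bigcap_{V\supset R}IV$ is a fractional ideal, and there is an $s$ with
\begin{equation}\label{eq.red}
(\bar I)^{j+s}=I^j(\bar I)^s\quad\text{for all }j\ge0
\end{equation}
\cite[Chapters 1 and 6]{SH}. Note that $I\subset R(G)$ implies $\bar I\subset R(G)$.

\subsection{Test ideals}

Let $X=\Spec R$ be normal, put $D=-(K_X+\Delta)$, and write $\tau(t)=\tau(X,\Delta,\fa^t)$. Test ideals commute with localization and are right continuous in $t$. For $0\le t\le t_0$, any $e_0\ge1$ and any nonzero $f\in\tau(t_0)$, we have
\begin{equation}\label{eq.tau}
\tau(t)=\sum_{e\ge e_0}\Tr^e\Big(f\,\fa^{\lceil tq\rceil}\,R\big((q-1)D\big)\Big).
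\end{equation}
See \cite[Section 2.2]{GS} and \cite[Section 2.1]{CEMS} for these facts.

We also use the parameter test module $\tau_\omega\subset R(K_X)$, the smallest nonzero submodule stable under $\Tr$. It satisfies $\Tr(\tau_\omega)=\tau_\omega$, see \cite[Section 2]{ST}. For $0\ne f\in R$, the modules $\Tr^e(f\tau_\omega)=\Tr^{e+1}(f^p\tau_\omega)$ increase with $e$. Their union is $\Tr$-stable, so it equals $\tau_\omega$. Hence for every fractional ideal $\ff$,
\begin{equation}\label{eq.testmod}
\tau_\omega\subset\Tr^e(\ff)\quad\text{for all }e\gg0.
\end{equation}

\subsection{Degrees}\label{ss.deg}

Let $U=\Spec R$ be an affine open subset of a normal projective variety, and let $\Sigma$ be the sum of the prime divisors outside $U$. For $f\in\K$ put
\[ \deg f=\max\{0,\,-\ord_Ef:E\subset\Sigma\}. \]
The elements of $R$ of degree at most $\lambda$ form a finite-dimensional $k$-vector space. For a fractional ideal $I$, let $I_{\le\lambda}$ be the submodule generated by its elements of degree at most $\lambda$. Let $\deg I$ be the least $\lambda$ with $I=I_{\le\lambda}$. Clearly $\deg(IJ)\le\deg I+\deg J$.

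\begin{lemma}[cf.\ \cite{And,Bli}]\label{lem.gauge}
There is a constant $\gamma$ such that
\[ \deg\Tr^e(I)\le q^{-1}\deg I+\gamma \]
for all $e\ge1$ and all fractional ideals $I$.
\end{lemma}

\begin{proof}
Let $E\subset\Sigma$ have local ring $\O_E$ and uniformizer $z_1$. Since $\O_E$ is $F$-finite, $\Tr(\O_E)\subset z_1^{-a}\O_E$ for some $a\ge0$, which we take independent of $E$. Thus $\deg\Tr(f)\le p^{-1}\deg f+a+1$.

Write $R=\sum_jR^pb_j$ with finitely many $b_j$. If the $f_i$ generate $I$, then the $\Tr(b_jf_i)$ generate $\Tr(I)$. So $\deg\Tr(I)\le p^{-1}\deg I+\gamma_1$ for a constant $\gamma_1$. Iterating, we may take $\gamma=2\gamma_1$.
\end{proof}

\section{Logarithmic forms along arbitrary valuations}

The following theorem contains Theorem C.

\begin{theorem}\label{thm.log}
Let $T$ be a finitely generated $k$-algebra with fraction field $\K$. Let $\sigma$ be an $m$-canonical form with $a_w(\sigma)\ge0$ for every divisorial valuation $w$ that is nonnegative on $T$.
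\begin{enumerate}
\item We have $a_v(\sigma)\ge0$ for every real valuation $v$ that is nonnegative on $T$.
\item Choose $0\ne c\in T$ such that $T_c$ is regular and $\sigma$ is regular on $\Spec T_c$. For every valuation ring $V\supset T$ of $\K$, there is a logarithmic form $\omega$ with $c\sigma/\omega^m\in V$.
\end{enumerate}
\end{theorem}

Given a $p$-basis $x$, put $\theta_i=x_i\,\partial/\partial x_i$, and expand $f\in\K$ as
\[ f=\sum_{0\le\beta_i<q}\psi_{e,\beta}(f)^q\,x^\beta. \]
We say that a real valuation $v$ is \emph{$\eta$-bounded} for $x$ if $v(\theta_if)\ge v(f)-\eta$ for all $i$ and all $f\in\K$.

\begin{lemma}\label{lem.bounded}
Suppose that $v$ is $\eta$-bounded for $x$, where $\eta\ge0$.
\begin{enumerate}
\item For all $e$, $\beta$ and $f$, we have $v\big(\psi_{e,\beta}(f)^qx^\beta\big)\ge v(f)-d(q-1)\eta$.
\item If the value group of $v$ is infinite cyclic, then $v$ is divisorial, and every $m$-canonical form $\sigma$ satisfies
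\[ a_v(\sigma)\le v\big(\sigma/(\dlog x)^m\big)+md\eta. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection of $\K$ onto $\K^px^\beta$ is the operator $\prod_i\big(1-(\theta_i-\beta_i)^{p-1}\big)$. This gives the case $e=1$. The general case follows by induction from $\psi_{e+1,\beta+q\beta'}=\psi_{1,\beta'}\circ\psi_{e,\beta}$, since $(q-1)+q(p-1)=pq-1$.

(2) We argue as for $F$-finite valuation rings in \cite{DS}. Let $V$ be the valuation ring, with uniformizer $\pi$ and residue field $\kappa$. By (1), $V\subset\bigoplus_\beta(\pi^{-a}V)^px^\beta$ for some $a$. So $V$ is finite over the discrete valuation ring $V^p$, and hence free of rank $p^d$. Reducing modulo $\pi^p$ gives $p^d=p[\kappa:\kappa^p]$.

Algebraic extensions do not increase the degree of imperfection, so $[\kappa:\kappa^p]\le[k:k^p]\,p^{\trdeg_k\kappa}$. Thus $\trdeg_k\kappa\ge\trdeg_k\K-1$. A discrete valuation with this property is divisorial, by Zariski's lemma \cite[Lemma 2.45]{KM}.

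Finally, let $z$ be an adapted $p$-basis. Then $\dlog z=\det(\theta_iz_j/z_j)\,\dlog x$, and the determinant has value at least $-d\eta$. Since $z$ computes $a_v$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.log}]
To prove (1), suppose that $a_v(\sigma)<0$. We will construct a divisorial valuation with the same property. Fix $\eta>0$ with
\begin{equation}\label{eq.eta}
a_v(\sigma)+5md^2p\eta<0.
\end{equation}
Choose a $p$-basis $x$ such that $h:=\sigma/(\dlog x)^m$ satisfies $v(h)\ge a_v(\sigma)-\eta$. Note that $v(h)\le a_v(\sigma)<0$.

\subsubsection*{Step 1: The valuation $v$ is $\eta$-bounded for $x$}
This step is close to the analysis of extensions of degree $p$ in \cite[Section 6.3]{GR}. Fix $i$ and put $L=\K^p(x_j:j\ne i)$. For $a\in L$, replacing $x_i$ by $x_i-a$ gives another $p$-basis and multiplies $h$ by $((x_i-a)/x_i)^m$. By the choice of $x$,
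\begin{equation}\label{eq.dist}
v(x_i-a)\le v(x_i)+\eta.
\end{equation}
Extend $v$ to an algebraic closure of the completion of $\K$. By continuity, \eqref{eq.dist} holds for all $a$ in the completion $\hat L$ of $L$.

Now let $a$ be algebraic over $\hat L$ of degree $s<p$, with conjugates $a_1,\dots,a_s$. Automorphisms of the algebraic closure of $\hat L$ over $\hat L$ preserve $v$. They also fix $x_i$, because $x_i^p\in L$. So all the $x_i-a_j$ have the same value, and
\[ v(x_i-a)\le v\Big(x_i-\frac1s\sum_ja_j\Big)\le v(x_i)+\eta. \]
Every $f\in\K^\times$ is a polynomial in $x_i$ over $L$ of degree less than $p$. We have $\theta_if/f=\sum_ax_i/(x_i-a)$, where $a$ runs over the roots of this polynomial with multiplicity. Hence $v(\theta_if/f)\ge-\eta$.

By hypothesis $v$ is not divisorial, so its value group is dense in $\mathbb R$ by Lemma \ref{lem.bounded}(2). Multiplying the $x_i$ by $p$-th powers changes neither $\dlog x$ nor the $\theta_i$. We may therefore assume that $0\le v(x_i)\le\eta$.

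Put $y=1/h$, so that $v(y)>0$. Adjoin $y$ and the $x_i$ to $T$. This preserves the hypothesis on $\sigma$, and $v$ remains nonnegative on $T$.

\subsubsection*{Step 2: Taylor expansions}
The $\K^q$-algebra maps $\K\to\K[t_1,\dots,t_d]/(t_1^q,\dots,t_d^q)$ given by $x_i\mapsto x_i(1+t_i)$ are compatible as $q$ varies. They define a ring homomorphism
\[ \Phi\colon\K\to\K[[t_1,\dots,t_d]],\qquad\Phi(f)=\sum_\alpha\Phi_\alpha(f)\,t^\alpha,\qquad\Phi_0(f)=f. \]
By construction,
\begin{equation}\label{eq.taylor}
\Phi_\alpha(f)=\sum_\beta\binom\beta\alpha\psi_{e,\beta}(f)^qx^\beta\quad\text{if }q>\max_i\alpha_i,\qquad
\Phi(\theta_if)=(1+t_i)\frac{\partial\Phi(f)}{\partial t_i}.
\end{equation}
For $\alpha\ne0$ we can choose $q\le p|\alpha|$ in the first formula. So Lemma \ref{lem.bounded}(1) gives
\begin{equation}\label{eq.vbound}
v(\Phi_\alpha(y))\ge v(y)-dp\eta|\alpha|.
\end{equation}

Let $N$ be the $T$-module generated by all $\psi_{e,\beta}(f)$ with $e\ge1$ and $f\in T$. By Lemma \ref{lem.bounded}(1) and the bound $v(x^\beta)\le dq\eta$, we have $v\ge-2d\eta$ on $N$.

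The key point is that $N$ is finitely generated. Indeed, $T$ is $F$-finite, so some nonzero $g\in T$ satisfies $g\psi_{1,\beta}(T)\subset T$ for all $\beta$. Then $\psi_{1,\beta}(g^{-p}T)\subset g^{-2}T\subset g^{-p}T$, and hence $N\subset g^{-p}T$.

\subsubsection*{Step 3: A divisorial valuation}
Let $\mathcal F\subset\K^\times$ be a finite set containing generators of $N$ and all nonzero $\Phi_\alpha(y)$ with $|\alpha|\le v(y)/\eta$.

\begin{claim}
There is a valuation $w_0$ with infinite cyclic value group, nonnegative on $T$, such that $w_0(y)=v(y)$ and $w_0(f)\ge v(f)-\eta$ for all $f\in\mathcal F$.
\end{claim}

\begin{proof}
Choose an integer $s\ge v(y)/\eta$ and put $j_f=\lfloor sv(f)/v(y)\rfloor$. The valuation $v$ is nonnegative on the normalization $T'$ of $T[f^s/y^{j_f}:f\in\mathcal F]$. Thus $y$ is not a unit of $T'$, and it lies in a height one prime. Let $w_0$ be the corresponding valuation, scaled so that $w_0(y)=v(y)$. Then $w_0(f)\ge j_fv(y)/s\ge v(f)-\eta$.
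\end{proof}

In particular $w_0\ge-3d\eta$ on $N$. Since the $x_i$ lie in $T$, formula \eqref{eq.taylor} yields
\[ w_0(\Phi_\alpha(f))\ge-3dp\eta|\alpha|\quad\text{for all $f\in T$ and all $\alpha$.} \]
Choose a rational multiple $\lambda$ of $v(y)$ with $4dp\eta\le\lambda\le5dp\eta$, and put
\[ w(f)=\min_\alpha\big\{w_0(\Phi_\alpha(f))+\lambda|\alpha|\big\}\qquad(f\in T). \]
The term indexed by $\alpha$ is at least $\eta|\alpha|$. So $\Phi(T)$ consists of series that converge for this Gauss valuation. It follows that $w$ extends to a valuation of $\K$ that is nonnegative on $T$. Its value group is cyclic, by the choice of $\lambda$.

We have $w(y)=v(y)$. Indeed, the term $\alpha=0$ equals $v(y)$, and the terms with $|\alpha|>v(y)/\eta$ are larger. By \eqref{eq.vbound} and the claim, each remaining term is at least
\[ v(y)-dp\eta|\alpha|-\eta+\lambda|\alpha|\ge v(y). \]

The second formula in \eqref{eq.taylor} shows that $w(\theta_if)\ge w(f)-\lambda$ for $f\in T$. By the quotient rule, $w$ is $\lambda$-bounded for $x$. Now Lemma \ref{lem.bounded}(2) shows that $w$ is divisorial and, by \eqref{eq.eta},
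\[ a_w(\sigma)\le w(h)+md\lambda\le v(h)+5md^2p\eta<0. \]
This contradiction proves (1).

\subsubsection*{Step 4: Valuations of arbitrary rank}
We turn to (2). The case $V=\K$ is trivial, so assume $V\ne\K$ and put $V'=V[1/c]$.

Suppose that $V'\ne\K$. Then the center $\fp$ of $V'$ on $\Spec T_c$ is nonzero. Choose a $p$-basis $z$ of $(T_c)_\fp$ with $z_1\in\fp$. Since $\sigma/(dz)^m\in(T_c)_\fp$, we obtain
\begin{equation}\label{eq.higher}
\sigma/(\dlog z)^m\in\fm_{V'}=c\,\fm_{V'}\subset cV.
\end{equation}

Suppose instead that $V'=\K$. Then $\fp=\sqrt{cV}$ is the smallest nonzero prime of $V$. So $V_\fp$ is the ring of a real valuation $v$ with $v(c)>0$. By (1), some logarithmic form $\omega$ satisfies $v(\sigma/\omega^m)>-v(c)$. Therefore $c\sigma/\omega^m\in\fp V_\fp=\fp\subset V$.
\end{proof}

\begin{corollary}\label{cor.klt}
For a pair $(X,B)$, the following are equivalent.
\begin{enumerate}
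\item For every nonzero ideal sheaf $\fc$ there is an $\varepsilon>0$ such that $(X,B,\fc^\varepsilon)$ is log canonical.
\item We have $A_{X,B}(v)>0$ for every nontrivial real valuation $v$ centered on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $X=\Spec R$ and that some $r$-canonical form $\sigma_0$ has divisor $-rB$. Below, $c\in R$ is a nonzero element such that $R_c$ is regular and $V(c)$ contains the support of $B$.

Assume (1). Given $v$, choose $c$ with $v(c)>0$. For $j\gg0$ the form $\sigma_0^j/c$ satisfies the hypothesis of Theorem \ref{thm.log}. Hence $ja_v(\sigma_0)\ge v(c)>0$.

Assume (2), and choose $c\in\fc$. For each valuation ring $V\supset R$ there are a logarithmic form $\omega$ and an integer $j\ge1$ with $(\sigma_0/\omega^r)^j\in cV$. This follows from \eqref{eq.higher} if $V[1/c]\ne\K$. Otherwise, apply (2) to the real valuation found in Step 4. By quasi-compactness, we can take $j\le j_0$ with $j_0$ independent of $V$. Then $j_0a_w(\sigma_0)\ge w(c)\ge w(\fc)$ for all divisorial $w$ centered on $X$.
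\end{proof}

\section{Global generation at mild points}

\begin{theorem}\label{thm.gg}
Let $D$ be a $\Q$-divisor and $H_0$ an ample Cartier divisor on a normal projective variety $X$. There are a positive multiple $H$ of $H_0$ and a nonzero coherent ideal $\mathfrak q$ with the following property. For all $n\ge1$, on the locus where $D$ is mild, $\mathfrak q\cdot\O_X(\lfloor nD\rfloor+nH)$ is contained in the subsheaf of $\O_X(\lfloor nD\rfloor+nH)$ generated by global sections.
\end{theorem}

We first work on an affine open set $U=\Spec R$, with the notation of Section \ref{ss.deg} and the constant $\gamma$ of Lemma \ref{lem.gauge}. Call $D$ \emph{bounded on $U$} if there are $0\ne c\in R$ and $\lambda\ge0$ such that
\[ c\cdot R(nD)\subset R(nD)_{\le\lambda n}\quad\text{for all }n\ge1. \]

\begin{lemma}\label{lem.step}
Let $B$ be a $\Q$-divisor on $U$ with coefficients in $[0,1]$, and let $m\ge1$ be such that $mB$ is integral. Let $G$ be a Weil divisor, put $G'=G+m(K_U+B)$, and let $I\subset R(G)$ be a fractional ideal. Then there is a fractional ideal $I'\subset R(G')$ such that
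\begin{enumerate}
\item $\deg I'\le\deg I+m(\gamma+1)$, and
\item $y\ell^m\in I'$ whenever $y\in\bar I$, $\ell$ is logarithmic, and $y\ell^m\in R(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $m=1$, so that $B$ is reduced. With $s$ as in \eqref{eq.red} and $e\gg0$, put
\[ I'=\Tr^e\big(I^{q-1-s}\,(\bar I)^s\,R(G')\big). \]
The argument of $\Tr^e$ lies in $R(K_U+B+qG)$, so $I'\subset R(G')$ by \eqref{eq.poles}. The factor $(\bar I)^sR(G')$ does not depend on $e$, so (1) follows from Lemma \ref{lem.gauge}. For $y$ and $\ell$ as in (2), the equality $\Tr(\ell)=\ell$ and \eqref{eq.red} give
\[ y\ell=\Tr^e(y^q\ell)=\Tr^e(y^{q-1}\cdot y\ell)\in I'. \]

In general, put $G_j=G+jK_U+\lfloor jB\rfloor$ for $0\le j\le m$. Each $G_{j+1}-G_j-K_U$ is reduced and effective. Starting from $I$ and applying the first case $m$ times, we obtain fractional ideals $I^{(j)}\subset R(G_j)$. We take $I'=I^{(m)}$, which satisfies (1).

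Let $y\ne0$ and $\ell$ be as in (2). The divisor $\Div(y\ell^j)+G+j(K_U+B)$ depends affinely on $j$, and it is effective for $j=0$ and for $j=m$. Thus $y\ell^j\in R(G_j)$ for all $0\le j\le m$, and $y\ell^j\in I^{(j)}$ by induction on $j$.
\end{proof}

\begin{proposition}\label{prop.bounded}
Let $(U,B)$ be a log canonical pair with $r(K_U+B)\sim0$ for some $r\ge1$. Let $D$ be a Weil divisor, $P\subset R(D)$ a fractional ideal, and $l\ge1$ an integer. Suppose that
\begin{equation}\label{eq.hyp}
w(u)+nlr\,A_{U,B}(w)\ge n\,w(P)
\end{equation}
for all $n\ge1$, all $u\in R(nD)$ and all divisorial $w$ centered on $U$. Then $D$ is bounded on $U$.
\end{proposition}

\begin{proof}
Choose $s_0\in\K$ with $\Div_U(s_0)=-r(K_U+B)$, and put $\sigma_0=s_0\omega_0^r$. Let $f_1,\dots,f_a$ be nonzero generators of $P$. Choose $0\ne c\in R$ such that $R_c$ is regular and $V(c)$ contains the supports of $B$, $D$ and all $\Div f_i$. Set
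\[ \mu=\deg P+lr(\gamma+1)+l\deg(s_0^{-1}). \]
Now fix $n\ge1$ and $0\ne u\in R(nD)$, and put $m=nlr$. Note that $c$ and $\mu$ depend on neither $n$ nor $u$.

\subsubsection*{Step 1: An auxiliary ideal}
Consider the ring $T_i=R[P/f_i]$ and the $m$-canonical form $u\sigma_0^{nl}/f_i^n$. By \eqref{eq.hyp}, they satisfy the hypothesis of Theorem \ref{thm.log}. Moreover $(T_i)_c=R_c$, and the form is regular there.

Every valuation ring $V\supset R$ contains some $T_i$. By Theorem \ref{thm.log}(2) and quasi-compactness, there are finitely many logarithmic $\ell_j\in\K$ such that the elements
\[ g_j=cu\,s_0^{nl}/\ell_j^m \]
have the following property: for every $V\supset R$, some $g_j$ lies in $P^nV$. Put
\[ \fb=b\prod_i(P^n+g_iR),\qquad\fb_j=b\prod_{i\ne j}(P^n+g_iR), \]
where $b\ne0$ is chosen so that $\fb\subset R$. Then
\begin{equation}\label{eq.b}
g_j\fb_j\subset\fb,\qquad P^n\fb_j\subset\fb,\qquad\fb\subset\overline{\textstyle\sum_jP^n\fb_j}.
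\end{equation}
The last inclusion holds because $\fb V=P^n\fb_jV$ whenever $g_j\in P^nV$.

\subsubsection*{Step 2: Iteration}

\begin{claim}\label{clm.iter}
For every $i\ge0$ there is a fractional ideal $I_i\subset R(inD)$ with
\[ (cu)^i\fb\subset\bar I_i\quad\text{and}\quad\deg I_i\le\deg\fb+in\mu. \]
\end{claim}

\begin{proof}
Take $I_0=\fb$. Given $I_i$, apply Lemma \ref{lem.step} to $P^nI_i\subset R(G)$, where $G=(i+1)nD$. Here $R(G')=s_0^{nl}R(G)$. Put $I_{i+1}=s_0^{-nl}I'\subset R(G)$. Then $\deg I_{i+1}\le\deg I_i+n\mu$.

Let $\xi\in P^n\fb_j$ and put $y=(cu)^ig_j\xi$. By \eqref{eq.b},
\[ y\in P^n(cu)^i\fb\subset\overline{P^nI_i}\qquad\text{and}\qquad y\ell_j^m=s_0^{nl}(cu)^{i+1}\xi\in R(G'), \]
where the second statement uses $\xi\in\fb\subset R$. So $(cu)^{i+1}\xi\in I_{i+1}$. Since this holds for all $j$ and $\xi$, the last inclusion in \eqref{eq.b} gives $(cu)^{i+1}\fb\subset\bar I_{i+1}$.
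\end{proof}

\subsubsection*{Step 3: Removing the auxiliary ideal}
By \eqref{eq.testmod}, we can choose $e$ with $\tau_\omega\subset\Tr^e(\fb\tau_\omega)$ and $q\ge\deg\fb+\deg\tau_\omega$. Put $I=I_q$. By Claim \ref{clm.iter},
\[ cu\,\tau_\omega\subset\Tr^e\big((cu)^q\fb\,\tau_\omega\big)\subset\Tr^e(\bar I\,\tau_\omega). \]
With $s$ as in \eqref{eq.red}, choose a fractional ideal $\ff$ such that $\ff(\bar I)^s\subset I^s\tau_\omega$. For $q'=p^{e'}\gg0$, \eqref{eq.testmod} and \eqref{eq.red} give
\[ \bar I\,\tau_\omega\subset\Tr^{e'}\big((\bar I)^{q'}\ff\big)\subset\Tr^{e'}(I^{q'}\tau_\omega). \]
Hence $cu\,\tau_\omega\subset J:=\Tr^{e+e'}(I^{q'}\tau_\omega)$. By \eqref{eq.poles} and Lemma \ref{lem.gauge},
\[ J\subset R(K_U+nD)\quad\text{and}\quad\deg J\le n\mu+1+\gamma. \]
Fix nonzero elements $c_1\in\tau_\omega$ and $c_2\in R(-K_U)$, and put $\lambda=\mu+1+\gamma+\deg c_2$. Then $cc_1c_2\,u\in c_2J\subset R(nD)_{\le\lambda n}$. Neither $cc_1c_2\in R$ nor $\lambda$ depends on $n$ or $u$, so $D$ is bounded on $U$.
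\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gg}]
Put $Z=Z(D)$. We first show that every point $x$ where $D$ is mild has an affine neighborhood $U=\Spec R$ on which $D$ is bounded.

\subsubsection*{Step 1: Passing to a multiple}
Choose $n_0\ge1$ such that $n_0D$ is integral and $\mathscr R(X,n_0D)$ is generated in degree one outside $Z$. Choose $0\ne g\in R$ with $\Div g\ge\pm iD$ on $U$ for $0\le i<n_0$. If $n=n'n_0+i$, then
\[ gR(nD)\subset R(n'n_0D)\quad\text{and}\quad gR(n'n_0D)\subset R(nD). \]
So boundedness of $n_0D$ implies boundedness of $D$, with $g^2c$ in place of $c$. In Steps 2 and 3 we may therefore assume that $D$ is integral and that $R(nD)=P^n$ outside $Z$, where $P=R(D)$.

If $x\notin Z$, take $U$ disjoint from $Z$. Then $\deg R(nD)\le n\deg P$, and we are done. Otherwise take $\pi\colon U'=\Spec R'\to U$, $B$ and $\varepsilon$ as in Definition \ref{def.mild}. Line bundles on semilocal schemes are trivial, so after shrinking $U$ we have $r(K_{U'}+B)\sim0$ for some $r\ge1$. Let $\fc\subset R$ be the ideal of $Z$.

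\subsubsection*{Step 2: A linear bound}
We show that there is an integer $N$ with
\begin{equation}\label{eq.linear}
\fc^{Nn}R(nD)\subset\overline{P^n}\quad\text{for all }n\ge1.
\end{equation}
Let $Y\to U$ be the normalized blowup of $P$. It suffices to check that $\ord_E(\fc^{Nn}R(nD))\ge n\ord_E(P)$ for every prime divisor $E\subset Y$. This is clear unless $E$ is one of the finitely many divisors mapping into $Z$. Choose $0\ne g\in R$ with $\Div g\ge D$, so that $g^nR(nD)\subset R$. Then any $N\ge1$ with $N\ord_E(\fc)\ge\ord_E(gP)$ for these finitely many $E$ will do.

Now let $u\in R'(n\pi^*D)$ have minimal polynomial $\xi^s+a_1\xi^{s-1}+\dots+a_s$ over $\K$. Localizing at the height one primes of $R$ shows that $a_j\in R(jnD)$. So for every divisorial $w$ centered on $U'$, \eqref{eq.linear} and log canonicity give
\[ w(u)\ge\min_j\frac{w(a_j)}j\ge n\,w(P)-nN\,w(\fc)\ge n\,w(P)-\frac{nN}\varepsilon A_{U',B}(w). \]
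Regard $U'$ as an open subset of the normalization of $X$ in the function field $\K'$ of $U'$. Proposition \ref{prop.bounded}, applied to $PR'$ and an integer $l\ge N/(r\varepsilon)$, shows that $\pi^*D$ is bounded on $U'$. Let $c'$ and $\lambda'$ be the corresponding constants.

\subsubsection*{Step 3: Descent}
Choose a $\K$-linear map $\Lambda\colon\K'\to\K$ with $\Lambda(R')\subset R$ and $\Lambda(c')\ne0$. Localizing at height one primes shows that $\Lambda(R'(n\pi^*D))\subset R(nD)$.

For each $E\subset\Sigma$, the integral closure of $\O_{X,E}$ in $\K'$ is a finite $\O_{X,E}$-module. Hence there is a constant $a$ with $\deg\Lambda(f)\le\deg f+a$ for all $f\in\K'$.

Let $b_1,\dots,b_s$ generate $R'$ as an $R$-module, and let $u\in R(nD)$. Then $c'u$ is an $R$-linear combination of elements $b_jf$, with $f\in R'(n\pi^*D)$ and $\deg f\le\lambda'n$. Applying $\Lambda$, we find that $\Lambda(c')u\in R(nD)_{\le\lambda n}$ for $\lambda=\lambda'+a+\max_j\deg b_j$. Thus $D$ is bounded on $U$.

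\subsubsection*{Step 4: Global sections}
Return to the original $\Q$-divisor $D$, and suppose that it is bounded on $U$ with constants $c$ and $\lambda$. There is an integer $\lambda_1$, independent of $n$, such that every $f\in R(nD)$ of degree at most $\lambda n$ is a global section of $\O_X(\lfloor nD\rfloor+n\lambda_1\Sigma)$.

For every sufficiently large multiple $H$ of $H_0$, the sheaf $\O_X(H-\lambda_1\Sigma)$ is generated by its global sections $h$. The products $h^nf$ are global sections of $\O_X(\lfloor nD\rfloor+nH)$. On $U$, the subsheaf that they generate contains $c\cdot\O_X(\lfloor nD\rfloor+nH)$.

Cover the mild locus by finitely many such open sets $U_i$, with elements $c_i$. Choose one $H$ that works for all of them, and put $\mathfrak q=\O_X\cap\bigcap_ic_i\O_X$.
\end{proof}

\section{Proof of main results}

Theorem \ref{thm.gg} bounds the degrees of generators of test ideals. Compare \cite[Proposition 4.1]{GS}.

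\begin{proposition}\label{prop.tau}
Let $X=\Spec R$ be a normal affine variety, and define degrees using the normalization $\bar X$ of a projective closure of $X$. Given $\Delta$, $\fa$ and $t_0>0$, there is a $\mu$ with the following property. For all $t\in[0,t_0]$, the ideals $\tau(t)_{\le\mu}$ and $\tau(t)$ agree at every point where $-(K_X+\Delta)$ is mild, and at every point outside $V(\fa)$.
\end{proposition}

\begin{proof}
Put $D=-(K_X+\Delta)$. Apply Theorem \ref{thm.gg} to the closure $\bar D$ of $D$ in $\bar X$, taking for $H_0$ the pullback of the hyperplane at infinity. Let $M_n\subset R(nD)$ be the $R$-module generated by $H^0(\bar X,\O_{\bar X}(\lfloor n\bar D\rfloor+nH))$. We obtain $\lambda$ and $0\ne c\in R$, independent of $n$, such that $\deg M_n\le\lambda n$ and $cR(nD)\subset M_n$ at all mild points.

Fix $0\ne f\in\tau(t_0)$ and set
\[ J(t)=\sum_{e\ge1}\Tr^e\big(f\,\fa^{\lceil tq\rceil}M_{q-1}\big). \]
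By \eqref{eq.tau} and Lemma \ref{lem.gauge}, we have $J(t)\subset\tau(t)_{\le\mu}$ as soon as
\[ \mu\ge\deg f+(t_0+1)\deg\fa+\lambda+\gamma. \]
Taking images under $\Tr^e$ commutes with localization. So \eqref{eq.tau}, with $cf$ in place of $f$, shows that $\tau(t)\subset J(t)$ at all mild points.

Outside $V(\fa)$, the ideal $\tau(t)$ agrees with its subideal $\tau(t_0)$. For these points it is enough to take $\mu\ge\deg\tau(t_0)$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $X$ be a normal variety, $\Delta\ge0$ a $\Q$-divisor and $\fa$ a nonzero coherent ideal. If $-(K_X+\Delta)$ is mild at all but finitely many points of $V(\fa)$, then the $F$-jumping numbers of $(X,\Delta,\fa)$ have no limit points.
\end{theorem}

\begin{proof}
A strictly decreasing sequence of $F$-jumping numbers would give a strictly ascending chain of ideals, which is impossible. So it suffices to show that $\tau(t_1)\supset\tau(t_2)\supset\cdots$ stabilizes whenever $t_1<t_2<\cdots$ is bounded above, say by $t_0$. This can be checked on a finite affine cover, so let $X=\Spec R$.

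Take $\mu$ from Proposition \ref{prop.tau}, and let $W\subset R$ be the finite-dimensional space of elements of degree at most $\mu$. The subspaces $\tau(t_i)\cap W$ are constant for $i\ge i_0$, for some $i_0$. Let $J$ be the ideal generated by their common value. Then $J\subset\tau(t_i)$ for all $i$.

The module $\tau(t_{i_0})/J$ is supported on the finite closed set of non-mild points of $V(\fa)$. It therefore has finite length, and the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.crit}]
We take $U'=U$ in Definition \ref{def.mild}. Case (1) follows from Corollary \ref{cor.klt}. In case (2), locally $jG=\Div g$ for some $j\ge1$ and $g\in\I_Z$, and $\varepsilon=1/j$ works.

In case (3), let $X=\Spec R$ and choose $0\ne g\in\I_Z$. By strong $F$-regularity, there are $e\ge1$ and $h\in R((1-q)K_X)$ with $\Tr^e(hg)=1$. Put
\[ B=\tfrac1{q-1}\Div h-K_X,\qquad G=\tfrac1{q-1}\Div g. \]
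The pair $(X,B+G)$ is $F$-pure, hence log canonical \cite[Theorem 3.3]{HW}. So (2) applies.

In case (4), let $Y$ be the log resolution and $B_Y$ the crepant pullback of $B$, and write $\I_Z\cdot\O_Y=\O_Y(-F)$. Every component of $F$ has coefficient less than $1$ in $B_Y$. For small $\varepsilon$, the divisor $B_Y+\varepsilon F$ thus has simple normal crossing support and coefficients at most $1$. Hence $(X,B,\I_Z^\varepsilon)$ is log canonical.

In case (5), choose a nonzero local section $g$ of $\I_Z$. Excellent schemes of dimension at most three admit log resolutions \cite{CP,CJS}. A log resolution of $(\Spec\O_{X,x},B+\Div g)$ extends over a neighborhood of $x$. There $(X,B+\varepsilon\Div g)$ is klt for small $\varepsilon$, and (2) applies.

For the last assertion, (5) shows that the closed set of non-mild points contains only closed points. It is therefore finite.
\end{proof}

We finish by showing that the threshold in Definition \ref{def.mild} has to be positive. The example uses degree zero line bundles on an elliptic curve, as in the classical examples of infinite generation due to Rees and Zariski.

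\begin{example}\label{ex.sharp}
Let $k$ be algebraically closed, and let $E$ be an ordinary elliptic curve with origin $o$. Put $C=E\setminus\{o\}$ and $Y=E\times C$. Let $H=\{o\}\times C$, and let $\Gamma\subset Y$ be the diagonal, so that $H\cap\Gamma=\emptyset$. Set
\[ R=\bigoplus_{i\ge0}H^0(Y,iH)\,T^i,\qquad X=\Spec R,\qquad\fa=(T). \]
Let $\Delta$ be the cone over $\Gamma$, so that $R(-n\Delta)=\bigoplus_iH^0(Y,iH-n\Gamma)T^i$.

The threefold $X$ is the product of a simple elliptic surface singularity with $C$, so it is Gorenstein and log canonical. Thus the condition of Definition \ref{def.mild} holds everywhere with $\varepsilon=0$. We show that $1$ is a limit of $F$-jumping numbers of $(X,\Delta,\fa)$.

Let $\omega_Y$ be a nonzero translation invariant $2$-form, and take $\omega_0=\omega_Y\wedge dT/T$. Then $K_X=0$. If $\Tr_Y$ is the trace defined by $\omega_Y$, then $\Tr^e(hT^i)$ equals $\Tr_Y^e(h)T^{i/q}$ if $q\mid i$, and is zero otherwise.

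Let $x$ be a local parameter of $E$ at $o$. For $gT^2\in R$, define a regular $1$-form on $C$ by $\rho(g)=\Res_H(xg\,\omega_Y)$, the residue being taken in the variable $x$. Residues commute with the Cartier operator, so
\begin{equation}\label{eq.res}
\rho\big(\Tr_Y^e(h)\big)=\Car^e\big(\Res_H(x^qh\,\omega_Y)\big).
\end{equation}
Write $\rho_t=\{\rho(g):gT^2\in\tau(t)\}$.

\smallskip
\emph{For $t<1$, we have $\rho_t\ne0$.}
On the generic fiber of $Y\to C$, the divisor $(q+1)H-q\Gamma$ has degree one, while $q(H-\Gamma)$ is not principal. So some $h\in H^0(Y,(q+1)H-q\Gamma)$ has a pole of order exactly $q+1$ along $H$. After multiplying $h$ by a regular function on $C$, the form \eqref{eq.res} is nonzero.

Since $R_T$ is regular, there is an $N$ with $T^NR(-\Delta)\subset\tau(1)$ and $T^N\in R(\Delta)R(-\Delta)$. For $q\gg0$ it follows that
\[ hT^{2q}\in T^{q-1}R(-q\Delta)\subset\tau(1)\,T^{\lceil tq\rceil}R(-(q-1)\Delta). \]
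Hence $\Tr_Y^e(h)T^2\in\tau(t)$ by \eqref{eq.tau}.

\smallskip
\emph{If $b\in C$ has order $q_0=p^{e_0}$ and $t=1-1/q_0$, then every form in $\rho_t$ vanishes at $b$.}
Apply \eqref{eq.tau} with $f\in\tau(1)\cap R(-\Delta)$. It shows that we need only consider \eqref{eq.res} for $q=q_0q'$, with $q'$ a power of $p$, and $h\in H^0(Y,(q+q')H-q\Gamma)$.

Put $S_j=\Spec\O_{C,b}/\fm_b^j$. Multiplication by $q_0$ kills $b$ and factors through the $e_0$-fold relative Frobenius, so it kills $S_{q_0}$. Thus $\O_Y(q_0\Gamma-q_0H)$ has a generating section $s$ on $E\times S_{q_0}$. We normalize it so that $s=x^{q_0}(1+O(x))$ along $H$. Then $s^{q'}$ is a well-defined section of $\O_Y(q\Gamma-qH)$ on $E\times S_q$, with expansion $x^q(1+O(x^{q'}))$.

The function $hs^{q'}$ on $E\times S_q$ has poles only along $H$, so the residue theorem gives $\Res_H(hs^{q'}\omega_Y)\equiv0$ modulo $\fm_b^q$. Since $x^qh$ has a pole of order at most $q'$, this residue agrees with $\Res_H(x^qh\,\omega_Y)$ modulo $\fm_b^q$. Hence \eqref{eq.res} vanishes at $b$.

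\smallskip
As $E$ is ordinary, it has points of order $p^{e_0}$ for every $e_0$. If $\tau(t)$ were constant on an interval $(1-\delta,1)$, a nonzero form on $C$ would therefore have infinitely many zeros. By right continuity, every such interval contains an $F$-jumping number.
\end{example}

\end{document}
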